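\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Random changes of variable]{Random changes of variable and the Fourier series of integrable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a random homeomorphism $\varphi$ of the circle such that, for every $f\in L^1$, the Fourier series of $f\circ\varphi$ converges almost everywhere with probability 1. No random homeomorphism gives convergence everywhere for all continuous $f$. If $\varphi^{-1}$ is H\"older, a counterexample exists with modulus of continuity $O(1/\log\log\frac1\delta)$.

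We also answer a question of Kozma and Olevski\u{\i} on H\"older changes of variable.
\end{abstract}
\maketitle

\section{Introduction}

The papers \cite{KO98} and \cite{K05} study the partial Fourier sums $S_n(f\circ\varphi)$, where $\varphi$ is the random homeomorphism of Dubins and Freedman \cite{DF67}. Let $\omega_f$ be the modulus of continuity of $f$. The first paper proves almost sure uniform convergence when
\begin{equation}\label{loglog}
\omega_f(\delta)=o\bigl(1/\log\log\tfrac1\delta\bigr),
\end{equation}
and the second proves almost sure convergence at $0$ under a local condition with three logarithms. Both conditions are sharp.

These results concern one probability measure, and bounded functions. Here we allow any measure, and ask whether a change of variable drawn without looking at $f$ can remove divergence altogether. For convergence at a given point, and almost everywhere, it can, and integrability is the only condition needed.

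\begin{thm}\label{T1}
There is a random homeomorphism $\varphi$ of $\TT$, with $\varphi(x)$ uniformly distributed for each $x$, such that for every $f\in L^1(\TT)$ and every $x\in\TT$,
\[
S_n(f\circ\varphi;x)\to f(\varphi(x))\qquad\text{with probability }1.
\]
In particular, with probability $1$ the Fourier series of $f\circ\varphi$ converges almost everywhere.
\end{thm}

The exceptional set cannot be made empty, or even of first category, by any choice of the measure.

\begin{thm}\label{T2}
For every random homeomorphism $\varphi$ of $\TT$ there is a continuous $f$ such that, with probability $1$, the Fourier series of $f\circ\varphi$ diverges on a residual set. If $\varphi^{-1}$ is almost surely H\"older, one may take $\omega_f(\delta)=O(1/\log\log\frac1\delta)$.
\end{thm}

Let us compare these with the deterministic theory. The analogue of Theorem \ref{T1} without a change of variable is false, by Kolmogorov's example \cite{Kol23}. Convergence almost everywhere holds in $L^p$, $p>1$ \cite{C66,H68}, in $L\log L\log\log\log L$ \cite{A96}, and, according to a recent preprint \cite{OAI}, in $L\log L$. It fails in Orlicz classes slightly larger than $L\sqrt{\log L}$ \cite{Kon00}; see also \cite{G26}. If the homeomorphism may depend on $f$, one can simply shrink the sets where $f$ is large. A random homeomorphism independent of $f$ gains no integrability (see the remark in Section \ref{S3}), so Theorem \ref{T1} does not reduce to these results. Its proof does not use Carleson's theorem.

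For continuous real $f$, the P\'al--Bohr theorem provides a homeomorphism $h$ for which $S_n(f\circ h)$ converges uniformly. One $h$ can serve any compact family \cite{KK83}, and for a single $f$ it can be absolutely continuous \cite{KO22}. It is remarked in \cite{KO23} that a purely random construction should not be expected to give the last result. Theorem \ref{T2} shows that none gives even the P\'al--Bohr theorem. It also shows that (\ref{loglog}) is the best condition attainable by any measure with H\"older inverse, a class which contains the Dubins--Freedman measure.

Our homeomorphism is built by recursive subdivision, as in \cite{DF67}. Most of each interval is squeezed into a very short image, as in \cite{KK83}, but the position and the size of the image are random. This makes the averages of $f\circ\varphi$ over the next subdivision nearly independent and identically distributed. Independence alone does not help against Kolmogorov's mechanism, which aligns $K$ spikes with a Dirichlet kernel and gains a factor $\log K$. We therefore give the intervals with lengths between $2^{-2K}$ and $2^{-K}$ a total length of only $O(1/\log K)$. They can still fill the circle, because $\sum 1/(r\log r)$ diverges.

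In the last section we let the squeezing depend on $f$. This settles the second open problem of \cite{KO23}, which asks whether a H\"older homeomorphism can always put the Fourier coefficients in $\ell^p$ (the nontrivial range being $1<p<2$).

\begin{thm}\label{T3}
For every $f\in C(\TT)$ and every $p>1$ there is a homeomorphism $h$, with both $h$ and $h^{-1}$ H\"older, such that $\widehat{f\circ h}\in\ell^p$.
\end{thm}

We close with a question. The construction for Theorem \ref{T1} gives no H\"older estimate, and we do not know what happens to integrable functions under the Dubins--Freedman homeomorphism. Is $L\log\log L$ the largest Orlicz class for which it gives convergence almost everywhere?

\section{Preliminaries}

\subsection{Notations}
We identify $\TT$ with $[0,1)$. We write $|E|$ for Lebesgue measure and $\av g_E$ for the average of $g$ over $E$. The letters $C,c$ denote positive absolute constants. A dyadic interval of level $t$ has the form $[j2^{-t},(j+1)2^{-t})$.

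Functions on $[0,1]$ are extended by zero to $\RR$. Put
\[
Mg(x)=\sup_{d>0}\av{|g|}_{[x-d,x+d]},\qquad
T_\lambda g=g*\cD_\lambda,\qquad \cD_\lambda(u)=\frac{\sin\lambda u}{\pi u}.
\]
By the Riemann--Lebesgue lemma, $S_n(g;x)-T_{2\pi n}g(x)\to0$ for $0<x<1$. We have $|\cD_\lambda|\le\lambda$ and $|\cD_\lambda'(u)|\le C\lambda\min\{\lambda,1/|u|\}$. For an interval $I$ at distance $d\ge0$ from $x$,
\begin{equation}\label{kernel}
|T_\lambda\one_I(x)|\le C\min\{1,\ \lambda|I|,\ |I|/d,\ 1/(\lambda d)\}.
\end{equation}

Replacing $g$ by its averages over the intervals of a partition multiplies $Mg(x)$ by at most $C$. Indeed, $[x-d,x+d]$ meets at most three intervals longer than $d$, and on each of them the average of $|g|$ is at most $4Mg(x)$. The other intervals it meets lie in $[x-2d,x+2d]$.

\subsection{A partition}
For $r\ge1$ let $m_r$ be the largest power of $2$ not exceeding $\max\{2,\frac13r\log r\}$. Put $\ell_0=1$ and $\ell_r=\ell_{r-1}/m_r$. Then $m_r$ is nondecreasing, $m_r\ge cr\log r$, and $\log(2/\ell_r)\le Cm_r$. For large $r$ we also have
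\begin{equation}\label{growth}
m_{8r}\le m_r^2,\qquad r^8\ell_r\le\ell_{r-8}.
\end{equation}
Call $[j\ell_r,(j+1)\ell_r)\subset[0,1)$ a \emph{cell of order $r$}.

Let $q$ be a large integer and $R=\lceil\exp(\log^2q)\rceil$. For $r=q,\dots,R-1$ in turn, remove the leftmost cell of order $r$ from each remaining cell of order $r-1$. The removed cells are the \emph{pieces of round $r$}. The cells of order $R$ left at the end are the pieces of round $R$. All the pieces together form a partition $\cQ(q)$ of $[0,1)$ into dyadic intervals.

Let $Q_r$ be the union of the pieces of round $r$, and $\theta_r=|Q_r|$. Then $\theta_r\le1/m_r$ for $r<R$, while
\begin{equation}\label{last}
\theta_R=\prod_{r=q}^{R-1}\Bigl(1-\frac1{m_r}\Bigr)
\le\exp\Bigl(-\sum_{r=q}^{R-1}\frac3{r\log r}\Bigr)\le\frac1{\log^3q}.
\end{equation}
In particular $\theta:=\max_r\theta_r\to0$ as $q\to\infty$.

\subsection{Random step functions}
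The next lemma contains all the Fourier analysis needed for Theorem \ref{T1}. It assumes nothing beyond a first moment.

\begin{lem}\label{step}
For every $\eps\in(0,1)$ the following holds for all $q\ge q_0(\eps)$. Let $\beta_I$, $I\in\cQ(q)$, be independent copies of a real variable $\beta$ with $a=\EE|\beta|<\infty$, and let $B=\sum\beta_I\one_I$. Each of these statements has probability at least $1-\eps$.
\begin{enumerate}
\item[(i)] $\bigl|\int_0^1(B-\av B_{[0,1]})g\bigr|\le\eps a\max|g'|$ for all $g\in C^1[0,1]$.
\item[(ii)] For a given $x$ with $\eps\le\dist(x,[0,1])\le1/\eps$,
\[
|T_\lambda B(x)|\le a\Bigl(\eps+\frac C{\lambda\dist(x,[0,1])}\Bigr)\qquad\text{for all }\lambda>0.
\]
\item[(iii)] For $x$ uniform in $[0,1]$ and independent of $B$,
\[
\sup_{\lambda>0}|T_\lambda B(x)|\le C\bigl(a+MB(x)\bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $a=1$. Below, $o(1)$ refers to $q\to\infty$ with $\eps$ fixed, uniformly in $x$ and in the law of $\beta$. \emph{Typically} means with probability $1-o(1)$. The round of a piece $I$ is always denoted by $r$.

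Round $r$ has $\theta_r/\ell_r$ pieces. For $b\ge0$ we have
$\sum_{b\ell_r>1}\ell_r^{-1}\le2b$ and $\sum_{b\ell_r\le1}b^2\ell_r\le2b$.
Hence the event $\cG=\{|\beta_I||I|\le1\text{ for all }I\}$ fails with probability at most $2\theta$, and
\begin{equation}\label{var}
\sum_I|I|^2\,\EE\bigl[\beta^2;\,|\beta||I|\le1\bigr]\le2\theta.
\end{equation}

To prove (i), fix $u$ with $\ell_u<\eps^2/8$ and take $q>u$. All cells $V$ of order $u$ are subdivided alike. By (\ref{var}), Chebyshev's inequality and $\cG$, typically all the integrals $\int_VB$ are within $o(1)$ of one another. So $\int_V(B-\av B_{[0,1]})=o(1)$ for each $V$. We may assume $g(0)=0$. Replacing $g$ on each $V$ by its value at the left end of $V$ costs at most $2\ell_u\|B\|_1\max|g'|$, and $\|B\|_1\le2/\eps$ with probability at least $1-\eps/2$. This gives (i).

Now fix $x$ with $\dist(x,[0,1])\le1/\eps$ and put
\[
d_I=\ell_r+\dist(x,I),\qquad w_I=|\beta_I|\ell_r/d_I,\qquad c_I=T_\lambda\one_I(x),\qquad s_r=r^{-8}.
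\]
Then $d_I\le3/\eps$, $w_I\le2MB(x)$, and $|\beta_Ic_I|\le Cw_I$ by (\ref{kernel}). Call $I$ \emph{light} if $w_I\le s_r$, and \emph{heavy} otherwise. Let $\gamma_I=\EE[\beta_I;\,I\text{ light}]$ and $Z_I=\beta_I\one_{\{I\text{ light}\}}-\gamma_I$. Then
\[
T_\lambda B(x)=\sum_IZ_Ic_I+\sum_I\gamma_Ic_I+\sum_{I\text{ heavy}}\beta_Ic_I=:\Sigma_1+\Sigma_2+\Sigma_3.
\]

\emph{Step 1. Typically $\sup_\lambda|\Sigma_1|=o(1)$.}
Consider the part of $\Sigma_1$ coming from one round $r$. Its terms are independent and centered. Since $|Z_I|\le2s_rd_I/\ell_r$, they are bounded by $Cs_r$. The ratio $d_I/\ell_r$ falls at most three times in each interval $[j,j+1)$, $j\ge1$, so the variance is at most
\[
C\,\EE\sum_{j\ge\max\{1,\,|\beta|/(2s_r)\}}\beta^2/j^2\le Cs_r.
\]
By Bernstein's inequality, for a given $\lambda$ this part exceeds $r^{-2}$ in modulus with probability at most $2e^{-cr^4}$. Apply this to the $e^{O(r\log r)}$ multiples of $\ell_r^2$ in $[0,\ell_r^{-3}]$. Since $|\partial_\lambda c_I|\le\ell_r$, the change between consecutive multiples is at most $C\ell_r/\eps$.

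For $\lambda>\ell_r^{-3}$ we use (\ref{kernel}). The at most three pieces with $\dist(x,I)<\ell_r$ contribute $Cs_r$, and each of the others contributes at most $Cs_r/(\lambda\ell_r)$. Thus round $r$ contributes at most $2r^{-2}$ for all $\lambda$, outside an event of probability $Ce^{-cr^4}$. Now sum over $r\ge q$.

\emph{Step 2. The deterministic sum $\Sigma_2$.}
Let $i\ge0$ be the least integer with $\lambda\ell_i\le1$. Let $e_I=\sup_H|T_\lambda\one_{I\cap H}(x)|$, where $H$ always ranges over intervals. It obeys the bound (\ref{kernel}).

Call $I$ \emph{adjacent} if $r<R$ and $\dist(x,I)<\ell_{r-1}$. A round $r<R$ has at most three adjacent pieces. For each $j\ge1$ it has at most two pieces with
\begin{equation}\label{spacing}
j\ell_{r-1}\le\dist(x,I)<(j+1)\ell_{r-1}.
\end{equation}
We claim that
\begin{equation}\label{adj}
\sum_{I\text{ adjacent}}\frac{d_I}{\ell_r}\,e_I\le C.
\end{equation}
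Each term is at most $C\min\{1,\lambda\ell_{r-1}\}$, which handles $r\ge i$. For $r<i$ the term is at most
\[
\frac C{\lambda\ell_r}+C\min\Bigl\{1,\frac1{\lambda\dist(x,I)}\Bigr\},
\]
and the first part sums to $C$. The pieces in question are disjoint and longer than $1/\lambda$. Among those which meet the $2^p/\lambda$-neighbourhood of $x$, all but two lie inside it, and so come from at most $p+1$ rounds. There are therefore at most $3p+5$ of them. Summing $(3p+5)2^{-p}$ over $p\ge0$ proves (\ref{adj}).

Put $v=\min\{\max\{i+2,q-1\},R-1\}$. Call a round \emph{coarse} if $r\le v$, and \emph{fine} otherwise. Coarse rounds satisfy $r\le i+2$. By (\ref{kernel}) and (\ref{spacing}), the sum of $e_I$ over the non-adjacent pieces of a coarse round is at most
\[
C\min\{\ell_r,1/\lambda\}\frac{\log(2/\ell_r)}{\ell_{r-1}}\le C\min\{1,1/(\lambda\ell_r)\}.
\]
Together with (\ref{adj}) this gives
\begin{equation}\label{coarse}
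\sum_{I\text{ coarse}}e_I\le C.
\end{equation}
In case (ii) this sum is $o(1)$, because a coarse round has at most $1/\ell_{r-1}$ pieces, each with $e_I\le C\min\{\ell_r,1/\lambda\}/\eps$.

The union $W$ of the fine pieces consists of cells of order $v$. A fine round occupies the same proportion $p_r$ of each of these cells, and $\sum p_r=1$. The supremum and the variation of $\cD_\lambda$ on a unit interval are at most $C\lambda\log(2+\lambda)$. Comparing cell by cell, we get
\[
\bigl|T_\lambda\one_{Q_r\cap H}(x)-p_rT_\lambda\one_{W\cap H}(x)\bigr|\le Cp_r\ell_v\lambda\log(2+\lambda).
\]
If $v=R-1$ the left side is zero. Otherwise $\lambda\le1/\ell_{v-2}$, and the right side is at most $Cp_r/m_v=o(1)p_r$. Since $W$ is the complement of the coarse pieces,
\begin{equation}\label{bias}
\sum_r\sup_H|T_\lambda\one_{Q_r\cap H}(x)|
\le\sup_H|T_\lambda\one_{[0,1]\cap H}(x)|+2\sum_{I\text{ coarse}}e_I+o(1).
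\end{equation}

Finally, $\Sigma_2=\EE\bigl[\beta\sum_rT_\lambda\one_{Q_r(\beta)}(x)\bigr]$, where $Q_r(\beta)$ is the union of the pieces of round $r$ with $d_I\ge|\beta|\ell_r/s_r$. This set is the intersection of $Q_r$ with two disjoint intervals. So $|\Sigma_2|$ is at most twice (\ref{bias}). Hence $|\Sigma_2|\le C$ always, and $|\Sigma_2|\le C/(\lambda\dist(x,[0,1]))+o(1)$ in case (ii).

\emph{Step 3. The sum $\Sigma_3$ in case \textup{(ii)}.}
Here $d_I\ge\eps$. On $\cG$ we have $|\Sigma_3|\le C\eps^{-1}\sum|\beta_I|\ell_r$, summed over the pieces with $\eps s_r<|\beta_I|\ell_r\le1$. By (\ref{growth}), a given value of $|\beta_I|$ satisfies this condition in at most nine rounds. The expectation of our bound is therefore at most $C\theta/\eps=o(1)$. This proves (ii).

\emph{Step 4. The sum $\Sigma_3$ in case \textup{(iii)}.}
For round $R$ we integrate over $x$. A piece has $w_I>1$ on a set of $x$ of measure at most $2|\beta_I|\ell_R$, and
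\[
\int w_I\one_{\{s_R<w_I\le1\}}\,dx\le C|\beta_I|\ell_R\log R.
\]
By (\ref{last}), $\theta_R\log R=o(1)$. So the heavy pieces of round $R$ typically contribute $o(1)$, for all $\lambda$.

From now on $x\in[0,1]$ is fixed and $r<R$. If $i<4$, then $|T_\lambda B(x)|\le\lambda\|B\|_1\le CMB(x)$. Otherwise let $K\ge4$ be the power of $2$ with $K\le i<2K$. Three groups of pieces contribute at most $CMB(x)$ to $\sum|\beta_Ic_I|$.
\begin{itemize}
\item The adjacent pieces, by (\ref{adj}).
\item The non-adjacent pieces with $r<K/4$. Round $r$ has at most $1/\ell_r$ of them, each with $|\beta_Ic_I|\le Cw_I/(\lambda\ell_r)$, and $1/\lambda<\ell_{K-1}\le\ell_{K/4}^2$.
\item The pieces with $d_I<\ell_{2K}$. They give at most $\lambda\int_{|t-x|\le\ell_{2K}}|B|\le2MB(x)$.
\end{itemize}
Let $\cA_K$ be the family of the remaining pieces. It depends on $\lambda$ only through $K$, and is empty for $K>4R$. Its rounds satisfy $r\ge K^*:=\max\{K/4,q\}$. On $\cG$, a heavy piece of $\cA_K$ has $b=|\beta_I|$ with
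\begin{equation}\label{window}
s_r\ell_{2K}<b\ell_r\le1.
\end{equation}
For a given $b$, at most $CK$ rounds $r\ge K^*$ satisfy (\ref{window}). Indeed, if $r_1$ is the first of them, then by (\ref{growth}) any other has
\[
\ell_{r_1}/\ell_{r-8}<1/\ell_{2K}\le m_{2K}^{2K}\le m_{r_1}^{4K},
\]
so $r\le r_1+4K+8$.

Let $\sigma=(\log q)^{-1/3}$. For a piece as in (\ref{spacing}), the number $w=b\ell_r/d_I$ lies between $b/(3m_rj)$ and $b/(m_rj)$. Summing over the non-adjacent pieces of one round, with $b$ fixed, gives
\[
\sum_{s_r<w\le\sigma}w\le\frac{Cb\log r}{m_r}\le\frac{Cb}r,\qquad
\sum_{w\le\sigma}w^2\le\frac{C\sigma b}{m_r},\qquad
\#\{w>\sigma\}\le\frac{Cb}{\sigma m_r}.
\]
Among the pieces of $\cA_K$ satisfying (\ref{window}), let $Y_K$ be the sum of those $w_I$ which lie in $(s_r,\sigma]$, and let $X_K$ be the number of those with $w_I>\sigma$. Both are sums of independent terms. Put $h_K=K/m_{K^*}$. Summing over the $CK$ rounds and then integrating over $b$, we get
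\[
\EE Y_K\le CK/K^*\le C,\qquad \operatorname{Var}Y_K\le C\sigma h_K,\qquad \EE X_K\le Ch_K/\sigma.
\]
Over the powers of two $K\le4R$ we have $\sum h_K\le C\log\log q$ and $\sum h_K^2\le C/\log q$. Therefore
\begin{align*}
\PP(\exists K:\ Y_K>\EE Y_K+1)&\le C\sigma\log\log q=o(1),\\
\PP(\exists K:\ X_K\ge2)&\le\sum_K(\EE X_K)^2\le\frac C{\sigma^2\log q}=o(1).
\end{align*}
So typically, for all $K$ at once, the sum of $w_I$ over the heavy pieces of $\cA_K$ is at most $C+\max w_I\le C+2MB(x)$. This proves (iii).
\end{proof}

\section{Convergence almost everywhere}\label{S3}

We first define the homeomorphism. Let $\cP_0=\{[0,1)\}$ and $\delta_0=\frac12$. For $k\ge1$ put $\eps_k=\delta_{k-1}^{40}$, and let $\cQ_k$ be a partition given by Lemma \ref{step} for $\eps_k$, with all pieces shorter than $\eps_k$. Obtain $\cP_k$ by placing an increasing affine copy of $\cQ_k$ in each $P\in\cP_{k-1}$. The intervals of this copy are the \emph{children} of $P$. The first and the last child are \emph{outer}, and the others are \emph{inner}. Let $\delta_k=2^{-b_k}$ be the smallest length in $\cP_k$. Thus $\cP_k$ has at most $1/\delta_k$ members, and $\delta_k\le\eps_k$.

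Put $L_k=\delta_k^{-15}$, $u_1=0$ and $u_{k+1}=u_k+L_k+b_k$. Let $t_k$ be independent, with $t_k$ uniform in $\{u_k,\dots,u_k+L_k-1\}$.

Start with $\psi(0)=0$ and $\psi(1)=1$. Suppose $\psi$ has been defined at the endpoints of $\cP_{k-1}$, is strictly increasing there, and takes values in $2^{-u_k}\mathbb Z$. For $P\in\cP_{k-1}$ write $\psi(P)$ for the interval between the values at its two ends. Independently for each $P$, choose $J(P)$ uniformly among the dyadic intervals of level $t_k$ contained in $\psi(P)$. At the endpoints of $\cP_k$ interior to $P$, let $\psi$ agree with the increasing affine map of $P$ onto $J(P)$. The new values lie in $2^{-u_{k+1}}\mathbb Z$. For an inner child $I$ of $P$,
\begin{equation}\label{inner}
\psi(I)\subset J(P),\qquad |\psi(I)|/|J(P)|=|I|/|P|.
\end{equation}

The midpoint of $P$ is an endpoint of $\cP_k$. Its image divides $\psi(P)$ in a ratio $y:(1-y)$, where $y$ is uniform on the midpoints of a grid, so $\EE(y^2+(1-y)^2)\le\frac23$. Hence $\EE\sum_{I\in\cP_k}|\psi(I)|^2\le(2/3)^k$, and almost surely $\psi$ extends to a homeomorphism of $[0,1]$.

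Let $U,U'$ be uniform on $\TT$ and independent of everything else, and put
\[
\varphi_1=\psi+U,\qquad\varphi(x)=\varphi_1(x+U').
\]
Both $\varphi_1(x)$ and $\varphi(x)$ are uniform for each $x$. Fix a real Borel function $f$ with $\|f\|_1\le1$ and put $F=f\circ\varphi_1$. Then $\EE|F(x)|\le1$ for each $x$, so $F\in L^1$ almost surely. Changing $f$ on a null set almost surely changes $F$ only on a null set.

Let $\cF_k$ be the $\sigma$-field generated by $U$, all the $t_j$, and the $J(P)$ with $P\in\cP_0\cup\dots\cup\cP_{k-1}$.

\begin{lem}\label{couple}
For each $k\ge1$ there are $\cF_k$-measurable laws $\nu_P$, $P\in\cP_{k-1}$, and, on an enlarged probability space, variables $\beta_I$, $I\in\cP_k$, with the following properties. Given $\cF_k$, the $\beta_I$ are independent, and $\beta_I$ has law $\nu_P$ when $I$ is a child of $P$. Moreover:
\begin{enumerate}
\item[(a)] $\int|\beta-z|\,d\nu_P(\beta)\le\av{|f-z|}_{J(P)+U}+\delta_k|z|$ for all real $z$.
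\item[(b)] With probability at least $1-C\delta_k$, all inner $I\in\cP_k$ satisfy $|\beta_I-\av F_I|\le2\delta_k^2$.
\end{enumerate}
\end{lem}

\begin{proof}
For $I\in\cP_k$ let $I^*$ be the set of points of $I$ which lie in no outer interval of any $\cP_j$, $j>k$. Then $|I\setminus I^*|\le4\delta_k^{40}|I|$. Put $\alpha_I=|I|^{-1}\int_{I^*}F$. We have $\EE|\alpha_I|\le1$ and $\EE|\alpha_I-\av F_I|\le4\delta_k^{40}$. So, with probability at least $1-C\delta_k$,
\begin{equation}\label{alpha}
|\alpha_I|\le\delta_k^{-2},\qquad|\alpha_I-\av F_I|\le\delta_k^2\qquad\text{for all }I\in\cP_k.
\end{equation}

On $I^*$ the map $\psi$ is determined by $J(I)$ and by the later choices made inside $I$. The ends of $\psi(I)$ play no role, and the rule is the same for every $I$ up to an affine change of variable. Hence, given $\cF_k$ and $J(I)=J$, the law of $\alpha_I$ is a measure $\kappa_J$ which depends only on $J$, $U$ and $(t_j)_{j>k}$. It is defined for every dyadic $J$ of level $t_{k+1}$. Given $\cF_k$, the $\alpha_I$ are independent, and the law $\mu_I$ of $\alpha_I$ is the average of $\kappa_J$ over $J\subset\psi(I)$. Define $\nu_P$ as the average of $\kappa_J$ over $J\subset J(P)$.

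Keep $U$ and the $t_j$ fixed, let $J(I)=J$, and let $t$ be uniform in $I$. By (\ref{inner}), for an inner child $I'$ of $I$ and a dyadic $J'\subset\psi(I')$ of level $t_{k+2}$, the event $\{t\in I',\ J(I')=J'\}$ has probability $|J'|/|J|$. Iterating, we see that the law of $\psi(t)$ on the event $\{t\in I^*\}$ is dominated by normalized Lebesgue measure on $J$. Thus
\[
\int|\alpha-z|\,d\kappa_J(\alpha)\le\av{|f-z|}_{J+U}+4\delta_k^{40}|z|.
\]
Averaging over $J\subset J(P)$ gives (a).

Cover $[-\delta_k^{-2},\delta_k^{-2}]$ by disjoint intervals of length $\delta_k^2$, and add the rest of $\RR$ as one more set. This partitions $\RR$ into at most $3\delta_k^{-4}$ \emph{bins}. For a bin $E$, let $G$ be the function equal to $\kappa_J(E)$ on each $J$, and let $G_t$ be its dyadic martingale. For an inner child $I$ of $P$, by (\ref{inner}),
\[
|\mu_I(E)-\nu_P(E)|=\bigl|\av G_{\psi(I)}-\av G_{J(P)}\bigr|\le2^{b_k}\av{|G_{t_k+b_k}-G_{t_k}|}_{J(P)}.
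\]
Condition on $U$, on the $t_j$ with $j\ne k$, and on the choices of the first $k-1$ steps. This fixes $G$ and $\psi(P)$, while $t_k$ and then $J(P)$ remain uniform. Since $0\le G\le1$, orthogonality of martingale differences on $\psi(P)$ gives
\[
\sum_{t\ge u_k}\av{|G_{t+b_k}-G_t|^2}_{\psi(P)}\le b_k.
\]
Consequently $\EE|\mu_I(E)-\nu_P(E)|\le2^{b_k}\sqrt{b_k/L_k}$. The sum of these bounds over all bins and all inner $I$ is at most $C\delta_k$.

Given $\cF_k$, and independently for each inner $I$, couple $\alpha_I$ with a variable $\beta_I$ of law $\nu_P$ so that the two fall in different bins with probability at most $\sum_E|\mu_I(E)-\nu_P(E)|$. For outer $I$ take fresh independent samples from $\nu_P$. Now (b) follows from (\ref{alpha}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $x$ be uniform in $[0,1]$ and independent of everything else. It suffices to show that $T_\lambda F(x)\to F(x)$ almost surely as $\lambda\to\infty$. Indeed, the rotation $U'$ then gives the claim for $\varphi$ at every fixed point. Complex $f$ are split into real and imaginary parts.

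Put
\[
A_k=\sum_{I\in\cP_k}\av F_I\one_I,\qquad B_k=\sum_{I\in\cP_k}\beta_I\one_I,\qquad E_k=A_k-B_k.
\]
Let $O_k$ be the union of the outer intervals of $\cP_k$. Let $P_x\in\cP_{k-1}$ contain $x$, and put $z_k=\av f_{J(P_x)+U}$. Write $\delta=\delta_{k-1}$. Each of the following fails with probability $O(\delta)$.
\begin{enumerate}
\item The distance from $x$ to the endpoints of $\cP_{k-1}$ is at least $\delta^2$.
\item $\av{|f|}_{J(P)+U}\le\delta^{-2}$ for all $P\in\cP_{k-1}$. In that case $\int|\beta|\,d\nu_P\le\delta^{-2}$ and $|z_k|\le\delta^{-2}$.
\item Statement (b) of Lemma \ref{couple} holds, and $\int_{O_k}(|F|+|B_k|)\le\delta^{38}$.
\item After rescaling, the conclusions of Lemma \ref{step} hold with $\eps=\delta^{40}$ as follows: (i) for $B_k$ on every $P\in\cP_{k-1}$, (ii) for $B_k$ on every $P\ne P_x$, and (iii) for $B_k-z_k$ on $P_x$.
\end{enumerate}
Items 2 and 3 follow from Markov's inequality, since $\EE|\beta_I|\le\EE\av{|f|}_{J(P)+U}\le1$ and $|O_k|\le2\delta^{40}$. For item 4 we condition on $\cF_k$. By item 1, the rescaled distances from $x$ to the intervals $P\ne P_x$ lie between $\delta^2$ and $1/\delta$, as (ii) requires. By the Borel--Cantelli lemma, almost surely all four items hold for all large $k$.

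For such $k$ we have $|E_k|\le2\delta_k^2$ on each of the at most $1/\delta_k$ inner intervals, and $\dist(x,O_k)\ge\delta^2/2$. Therefore
\begin{equation}\label{error}
\|E_k\|_1\le3\delta^{38},\qquad\sup_\lambda|T_\lambda E_k(x)|+ME_k(x)\le C\delta.
\end{equation}

Given a large $\lambda$, choose $k$ with $\delta_{k-1}^{-6}\le\lambda<\delta_k^{-6}$, and write
\[
F=(F-A_{k+1})+(A_{k+1}-A_k)+E_k+B_k.
\]
We apply $T_\lambda$ at $x$ to each term, using $|\cD_\lambda'|\le C\delta_k^{-12}$.

The first term has mean zero on intervals of length at most $\delta_k^{40}$. It contributes at most $C\delta_k^{28}\|F\|_1$.

On each $P\in\cP_k$ the second term equals
\[
(B_{k+1}-\av{B_{k+1}}_P)+(E_{k+1}-\av{E_{k+1}}_P).
\]
By (i) and item 2, for $k+1$, the first bracket contributes at most $C\delta_k^{26}$ in total. By (\ref{error}) the second contributes at most $2\lambda\|E_{k+1}\|_1\le6\delta_k^{32}$.

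The third term contributes $O(\delta)$, by (\ref{error}).

In the fourth term, by (ii), the intervals $P\ne P_x$ contribute at most
\[
\delta^{-1}\cdot\delta^{-2}\bigl(\delta^{40}+C/(\lambda\delta^2)\bigr)\le C\delta.
\]
Also $T_\lambda(z_k\one_{P_x})(x)=z_k+O\bigl(|z_k|/(\lambda\delta^2)\bigr)=z_k+O(\delta^2)$. What is left is $(B_k-z_k)\one_{P_x}$. We estimate it by (iii) and Lemma \ref{couple}(a), and in the maximal function we pass from $B_k$ to $A_k$ by (\ref{error}), and then to $F$. Altogether,
\begin{equation}\label{final}
|T_\lambda F(x)-z_k|\le C\av{|f-z_k|}_{J(P_x)+U}+CM\bigl((F-z_k)\one_{P_x}\bigr)(x)+o(1).
\end{equation}

By item 1, $x$ lies in an inner child of $P_x$, so the shrinking intervals $J(P_x)+U$ contain $\varphi_1(x)$. This point is uniform, so almost surely it is a Lebesgue point of $f$. Hence $z_k\to F(x)$, and the first term on the right of (\ref{final}) tends to zero. Almost surely $x$ is also a Lebesgue point of $F$. Then
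\[
M\bigl((F-z_k)\one_{P_x}\bigr)(x)\le|F(x)-z_k|+\sup_{d\le|P_x|}\av{|F-F(x)|}_{[x-d,x+d]}\to0,
\]
and the theorem follows.
\end{proof}

\begin{rem}
No random homeomorphism $\varphi$ improves integrability. Let $\Phi$ be increasing with $\Phi(t)/t\to\infty$. Choose $y_i\ge1$ and $p_i$ with $y_ip_i=2^{-i}$ and $\Phi(y_i)p_i\ge i$. Divide $\TT$ into $N$ equal arcs, and put each of them in a set $H_i$ independently with probability $p_i$. Given $\varphi$, the measure $|\varphi^{-1}H_i|$ has mean $p_i$ and variance at most $\omega_{\varphi^{-1}}(1/N)$. For large $N$ we can therefore fix $H_i$ with $|H_i|\le2p_i$ and $\PP(|\varphi^{-1}H_i|<p_i/2)<2^{-i}$. Then $f=\sum y_i\one_{H_i}$ is integrable, but $\int\Phi(f\circ\varphi)=\infty$ almost surely.
\end{rem}

\section{Sharpness}

The divergence examples in \cite{KO98,K05} offer the homeomorphism many chances to align a fixed function with a Dirichlet kernel. For Theorem \ref{T2} we keep the idea of many trials, but we know nothing about the measure. So we fix the homeomorphism and randomize the function. This produces independent signs on an arbitrary fine partition of the circle. The first lemma finds places where such a partition can imitate a Dirichlet kernel over about $r$ scales, using only $O(4^r)$ signs.

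\begin{lem}\label{regular}
Let $r\ge1$. Let $\TT$ be partitioned into finitely many arcs, and let $W$ be a dyadic interval at least $2^r$ times longer than each of them. Then there is a dyadic $V\subset W$ such that the arcs with lengths in $(2^{-2r-10}|V|,\,2^{-r}|V|]$ cover at least one fifth of $V$.
\end{lem}

\begin{proof}
Let $E(V)$ be the part of $V$ covered by arcs of length at most $2^{-r}|V|$. Call $V$ \emph{full} if $|E(V)|\ge|V|/2$. The interval $W$ is full, and very short intervals are not. Let $V\subset W$ be a shortest full dyadic interval.

Cut $V$ into $2^{r+10}$ equal parts. At most $2^r+2$ arcs longer than $2^{-r}|V|$ meet $V$, so the parts which meet both $E(V)$ and its complement have total length at most $2^{-8}|V|$. Let $E'\subset E(V)$ be the subset covered by arcs of length at most $2^{-2r-10}|V|$. No part is full, so $E'$ occupies less than half of each. Thus $|E'|\le\frac12(|E(V)|+2^{-8}|V|)$, and $|E(V)\setminus E'|\ge|V|/5$.
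\end{proof}

For $N\ge3$ let $\Delta_j$ be the function on $\TT$ which equals $1$ at $j/N$, vanishes at the other multiples of $1/N$, and is linear in between. Let $G=\sum_{j=0}^{N-1}\xi_j\Delta_j$, where the $\xi_j$ are independent symmetric signs. Then $|G|\le1$, and $G$ has Lipschitz constant at most $2N$.

\begin{lem}\label{signs}
Let $h$ be a homeomorphism with $\omega_{h^{-1}}(1/N)\le\rho$. With probability tending to $1$ as $\rho\to0$, uniformly in $h$ and $N$, every arc of length $\rho^{1/10}$ contains a point $x$ such that
\[
|S_n(G\circ h;x)|>c\log\log\tfrac1\rho\qquad\text{for some }n\ge\rho^{-9/10}.
\]
\end{lem}

\begin{proof}
Put $P_j=h^{-1}([j/N,(j+1)/N])$ and $g_j=\Delta_j\circ h$. The function $g_j$ is nonnegative, has variation $2$, and is supported on $P_{j-1}\cup P_j$. Also $\sum g_j=1$, and $g_j+g_{j+1}=1$ on $P_j$. Let $r=\lfloor\frac14\log_2\log_2\frac1\rho\rfloor$. Divide $\TT$ into $\lfloor\rho^{-1/4}\rfloor$ equal arcs $Z$, of length $w$.

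Fix $Z$. Take a dyadic $W$ which contains its midpoint and has $2^r\rho\le|W|<2^{r+1}\rho$, and let $V$ be given by Lemma \ref{regular}. At most $2^{2r+10}+2$ arcs $P_j$ with the lengths stated there meet $V$. Discard those which have a neighbour longer than $2^{-r/2}|V|$. There are $O(2^{r/2})$ such neighbours, so the discarded length is $O(2^{-r/2}|V|)$. Let $\mathcal J$ consist of the indices $j$ and $j+1$ for the retained arcs $P_j$. Then
\[
\#\mathcal J\le2^{2r+12},\qquad\sum_{j\in\mathcal J}\int g_j\ge|V|/6.
\]

Put $n=\lceil2^{r/4}/|V|\rceil\ge\rho^{-9/10}$. For $j\in\mathcal J$ the support of $g_j$ contains a point $t_j\in V$ and has length $O(2^{-r/4}/n)$. Suppose $x\in V$, $|x-t_j|\ge1/n$ and $|\sin((2n+1)\pi(x-t_j))|\ge\frac12$. Then the Dirichlet kernel centered at $x$ has constant sign on this support, and modulus at least $c/|x-t_j|$. Hence
\[
\int_V|S_n(g_j;x)|\,dx\ge c\log(n|V|)\int g_j\ge cr\int g_j.
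\]
Summing over $j$, we find $x\in V$ with $\sum_{j\in\mathcal J}|S_n(g_j;x)|\ge cr$.

Write $S_n(G\circ h;x)=X_Z+Y_Z$, where $X_Z$ collects the terms $\xi_jS_n(g_j;x)$ for which $g_j$ is supported in $Z$. These include all $j\in\mathcal J$. Whatever the other signs are, some choice of $(\xi_j)_{j\in\mathcal J}$ gives $|X_Z|\ge cr$. So
\[
\PP(|X_Z|\ge cr)\ge2^{-\#\mathcal J}\ge\rho^{1/100}.
\]
The $X_Z$ are independent. The probability that some $\lceil\rho^{-1/8}\rceil$ consecutive arcs $Z$ all have $|X_Z|<cr$ is therefore at most $\rho^{-1/4}\exp(-\rho^{1/100-1/8})\to0$.

The functions $g_j$ appearing in $Y_Z$ are supported at distance at least $w/4$ from $x$. Integration by parts gives $|S_n(g_j;x)|\le C/(nw)$ for each of them, and the sum of these moduli is at most $C/w$. Thus $\operatorname{Var}Y_Z\le C/(nw^2)\le C\rho^{2/5}$, and with probability $1-O(\rho^{3/20})$ all $|Y_Z|\le1$. Every arc of length $\rho^{1/10}$ contains $\lceil\rho^{-1/8}\rceil$ consecutive arcs $Z$, so the lemma follows.
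\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\rho$ be a positive nondecreasing concave function with $\rho(0+)=0$ and
\[
\PP\bigl(\omega_{\varphi^{-1}}(\delta)\le\rho(\delta)\bigr)\to1\qquad(\delta\to0).
\]
One always exists, for example the least concave majorant of $(\EE\,\omega_{\varphi^{-1}})^{1/2}$. If $\varphi^{-1}$ is almost surely H\"older, take $\rho(\delta)=\exp(-\sqrt{\log(1/\delta)})$ near $0$. We construct $f$ with
\[
\omega_f(\delta)=O(A(\delta)),\qquad A(\delta)=1/\log\log\frac1{\rho(\delta)},
\]
which proves both assertions. By concavity, $A(\delta)/\delta$ is nonincreasing for small $\delta$ and tends to infinity as $\delta\to0$.

We take $f=\sum\alpha_iG_i$, where $G_i$ is a realization of $G$ with $N=N_i$, and $\alpha_i=A(1/N_i)$. Suppose $f_{i-1}=\sum_{l<i}\alpha_lG_l$ and an integer $n'_{i-1}$ have been chosen, starting from $f_0=0$ and $n'_0=1$. The function $f_{i-1}\circ\varphi$ is continuous and of bounded variation, so its Fourier series converges uniformly. Choose $n_i>n'_{i-1}$ with
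\[
\PP\Bigl(\sup_{n\ge n_i}\|S_n(f_{i-1}\circ\varphi)-f_{i-1}\circ\varphi\|_\infty>1/i\Bigr)<2^{-i}.
\]
By Lemma \ref{signs} and Fubini's theorem, for every large $N_i$ there are a fixed choice of signs and an integer $n'_i\ge n_i$ with the following property. With probability at least $1-2^{-i}$, each arc $[j/i,(j+1)/i)$ contains a point $x$ with
\[
\alpha_i|S_n(G_i\circ\varphi;x)|>c\qquad\text{for some }n\in[n_i,n_i'].
\]
Take $N_i$ so large that also $\alpha_i\le1/(in'_{i-1})$ and, for $i>1$, $\alpha_i\le\alpha_{i-1}/2$ and $\alpha_iN_i\ge2\alpha_{i-1}N_{i-1}$.

We have $\omega_f(\delta)\le2\sum_i\alpha_i\min\{1,N_i\delta\}$. For small $\delta$ each term is at most $A(\delta)$, and the terms decay geometrically on both sides of $N_i=1/\delta$. So $\omega_f(\delta)=O(A(\delta))$.

Almost surely, both of the above estimates hold for all large $i$. At the points $x$ and indices $n$ they provide, the terms with $l>i$ contribute $O(n'_i\alpha_{i+1})=O(1/i)$, so
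\[
|S_n(f\circ\varphi;x)-f(\varphi(x))|>c/2.
\]
Thus for every $m$, the open set of $x$ at which this inequality holds for some $n\ge m$ is dense. On the intersection of these sets the series does not converge to $f\circ\varphi$. By Fej\'er's theorem it diverges there.
\end{proof}

\section{Coefficients in $\ell^p$}

Theorem \ref{T3} is false for $p=1$, and for $p<2$ it is false with absolutely continuous $h$; see \cite{O85,KO23}. Our proof rests on the fact that a continuous function is regular on some set of positive dimension, which is known from work of Kahane and Katznelson \cite{KK09} and M\'ath\'e \cite{M13}. We need a version with uniform constants, and prove it on the way. In this section constants may depend on $p$.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $f$ be complex valued with $|f|\le1$. A \emph{box} is an interval $[j1024^{-k},(j+1)1024^{-k})\subset[0,1)$. Each box has $1024$ children.

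Given a box $G$, we grow a tree of boxes $J\subset G$, each carrying a closed square $V_J\subset\mathbb C$. Let $d(J)$ be the density in $J$ of the set $\{f\in V_J\}$. Start with $G$ and $V_G=[-1,1]^2$, so that $d(G)=1$. If $J$ is in the tree, cut $V_J$ into $16$ equal squares, and take one of them, $V'$, for which $\{f\in V'\}$ has density at least $d(J)/16$ in $J$. If this set has density at least $d(J)/32$ in two children of $J$, select two such children. Otherwise it has density at least $32d(J)$ in some child, and we select that child alone. The selected children join the tree with the square $V'$.

Since densities never exceed $1$, at least half of the first $k$ steps along any branch select two children. Let $\mu_G$ be the probability measure which divides mass equally among selected children. Then
\[
\mu_G(J)\le(|J|/|G|)^{1/20}\qquad\text{for every box }J\subset G.
\]

Declare $[0,1)$ to be a \emph{root}. Inductively, every unselected child of a box in the tree of a root is again a root. Each box then lies in the tree of exactly one root. Fix $s>p/(p-1)$, and let $\mu$ be the probability measure proportional to $\sum_G|G|^s\mu_G$, summed over the roots. A root is not charged by the measures of larger roots, and every box has a child which is a root. Hence, for roots $G$ and boxes $J$,
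\[
\mu(G)\le C|G|^s,\qquad c|J|^s\le\mu(J)\le C|J|^{1/20}.
\]
Let $h$ be the inverse of $y\mapsto\mu([0,y])$. It is a homeomorphism, H\"older of order $1/s$, and $h^{-1}$ is H\"older of order $1/20$.

Let $v_J$ be the center of $V_J$, and put $F_k=\sum_{|J|=1024^{-k}}v_J\one_{h^{-1}(J)}$. For $\mu$-almost every $y$, all small boxes containing $y$ lie in one tree. Along them $V_J$ shrinks and meets $f(J)$, so $v_J\to f(y)$. Thus $F_k\to f\circ h$ boundedly almost everywhere.

For an interval $I$ we have $\|\widehat{\one_I}\|_{\ell^p}\le C|I|^{1-1/p}$. The tree of $G$ has at most $2^k$ boxes $k$ steps below $G$. For each of them, $v_J$ differs from the value at the parent box by at most $C4^{-k}$, and this includes $k=0$. Therefore
\[
\sum_k\|\widehat{F_{k+1}}-\widehat{F_k}\|_{\ell^p}
\le C\sum_G\mu(G)^{1-1/p}\sum_{k\ge0}2^k4^{-k}
\le C\sum_G|G|^{s(1-1/p)}.
\]
The last sum is finite because $s(1-1/p)>1$. Hence $\widehat{f\circ h}\in\ell^p$.
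\end{proof}

\end{document}
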